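\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kb}{\overline{k}}
\newcommand{\keff}{(\overline{k}_{\rm eff})}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\nh}{\hat n}
\newcommand{\rhat}{\hat r}

\begin{document}

\title{Testing Short-Range Gravity Inside the Nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{In this article we solve for the static potential of gauge-invariant linearized gravity with anisotropic Lorentz violation of mass dimension six, to all orders in the coefficients.
The solution holds under a spectral condition on a $6\times6$ matrix, and it contains the known first-order potential and the known damped isotropic potentials.
We construct theories without ghosts or tachyons that realize any values of the 14 coefficients measured in short-range tests, and in which the anisotropic force grows without limit relative to Newton's.
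Such forces split the spin levels of a deformed nucleus.
Published $^{21}$Ne data and a rotor model of the nucleus then constrain the five quadrupolar coefficients, which gravitational-wave propagation cannot probe.
For theories with no new static poles, and barring cancellations, the limits improve on direct force measurements by 10 to 14 orders of magnitude.
For the spatial-curvature theories that leave gravitational waves unchanged, no assumption about cancellations among the gravitational terms is needed, and all five coefficients lie below $4\times10^{-23}\,{\rm m}^2$, an improvement of 15 orders of magnitude.
The limits do not apply to theories in which new poles screen gravity at nuclear distances.}

\section{Earlier results and motivations for going beyond leading order}
\label{history}

Tests of the inverse-square law are also tests of the isotropy of space.
In the effective field theory for Lorentz violation in gravity \cite{k04,km16}, operators of mass dimension $d=6$ make the energy of two point masses depend on the direction of their separation $\vec r$.
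Writing $V=-G_Nm_1m_2\,u(\vec r)$, the first-order result is \cite{bkx15}
\beq
u=\frac1r+\frac1{r^3}\Big[\tfrac32\keff_{jjkk}-9\keff_{jkll}\rhat^j\rhat^k
+\tfrac{15}2\keff_{jklm}\rhat^j\rhat^k\rhat^l\rhat^m\Big].
\label{first}
\eeq
The totally symmetric coefficients define a function of a unit vector $\nh$, which splits into spherical harmonics of degrees $0$, $2$, and $4$:
\beq
\kb(\nh)\equiv\keff_{jklm}\nh^j\nh^k\nh^l\nh^m=k_0+K_{jk}\nh^j\nh^k+k_4(\nh).
\label{split}
\eeq
The constant $k_0$ drops out of \rf{first}, leaving 14 observable coefficients.
The traceless matrix $K$ contains five of them.
In terms of the Newton spherical coefficients of Ref.\ \cite{km17},
\beq
\begin{aligned}
k^{N(6)}_{20}&=-6\sqrt{\pi/5}\;K_{ZZ},\\
k^{N(6)}_{21}&=\sqrt{6\pi/5}\;(2K_{XZ}-2iK_{YZ}),\\
k^{N(6)}_{22}&=-\sqrt{6\pi/5}\;(K_{XX}-K_{YY}-2iK_{XY}),
\end{aligned}
\label{spherical}
\eeq
where capital indices refer to the Sun-centered frame.

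These five coefficients are of special interest.
Kosteleck\'y and Mewes showed that the nine coefficients in $k_4$ are fixed by those governing gravitational-wave propagation, whereas $K$ is independent of them \cite{km17}.
The best measurements come from a combined analysis of torsion-pendulum and resonator experiments \cite{shao16}.
They reach $10^{-9}\,{\rm m}^2$ for some cartesian components, and give uncertainties of $(4\text{--}23)\times10^{-8}\,{\rm m}^2$ on $k^{N(6)}_{2m}$ \cite{km17}.
Optimized striped pendulums are projected to reach $10^{-9}\,{\rm m}^2$ for the most favorable spherical components \cite{wang26}.

Bailey's review of laboratory tests \cite{bailey23} emphasizes that \rf{first} was derived by assuming a correction smaller than the Newtonian term.
It also describes nonperturbative solutions for isotropic coefficients \cite{bjso23}, which suggest that much larger forces are possible at short range.
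More recently, Ara\'ujo Filho and Barros found the exact potential of one anisotropic model, quadratic gravity with a bumblebee vector, and compared it with muonic-atom spectra \cite{ab26}.
To our knowledge no solution has been given for general anisotropic $d=6$ coefficients.

A nucleus shows why such a solution is needed.
The Newtonian self-energy of $^{21}$Ne is about $10^{-28}\,$eV.
Extrapolating \rf{first} to the nuclear radius with $K\sim10^{-8}\,{\rm m}^2$ turns this into an orientation-dependent energy of about $10^{-7}\,$eV, while modern Hughes-Drever experiments \cite{hughes,drever,smiciklas} resolve $10^{-22}\,$eV.
The extrapolation is far outside the assumed range of \rf{first}, so one must first find out when it is valid.

We answer that question below and extract the resulting limits.
The use of an anisotropic self-energy has two close precedents.
Nordtvedt used the gravitational self-torque of the Sun \cite{nordtvedt}.
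Flambaum and Romalis used the Coulomb self-energy of $^{21}$Ne to constrain the photon sector, with the same data that we use \cite{fr17}.
Both works concern anisotropic $1/r$ potentials.

\section{Short-range gravity to all orders in the coefficients}

\subsection*{Theory}

\subsubsection{Static field equations}

We use the signature $-+++$ and set $\hbar=c=1$.
The general gauge-invariant quadratic Lagrange density with $d=6$ terms \cite{km16} can be written as
\beq
\cL=-\frac{1}{32\pi G_N}h^{\mu\nu}G_{\mu\nu}
-\frac1{8\pi G_N}h_{\mu\nu}D^{\mu\nu\rho\sigma}(\partial)h_{\rho\sigma}
+\frac12h_{\mu\nu}T^{\mu\nu}.
\label{lag}
\eeq
Here $G_{\mu\nu}$ is the linearized Einstein tensor.
The operator $D$ is real, symmetric, homogeneous of degree four in derivatives, and annihilates pure gauge fields.
It contains 189 constant coefficients \cite{km17}.
Throughout, ``exact'' means to all orders in $D$ within \rf{lag}.

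At nonzero spatial momentum the gauge can be fixed completely by writing
\beq
h_{00}=-2\Phi,\qquad h_{0j}=\beta_j,\qquad h_{jk}=-2\Psi\delta_{jk}+2\tau_{jk},
\eeq
with $\beta_j$ transverse and $\tau_{jk}$ transverse and traceless.
Using the standard components of $G_{\mu\nu}$ in these variables \cite{fh05}, the Einstein term is
\beq
8\pi G_N\cL_{GR}=2\Phi\nabla^2\Psi-\Psi\nabla^2\Psi-3\dot\Psi^2
+\tfrac14(\partial_j\beta_k)^2+\tfrac12\dot\tau_{jk}^2-\tfrac12(\partial_l\tau_{jk})^2
\label{einstein}
\eeq
up to total derivatives.
A static mass density $\rho$ contributes $-\rho\Phi$ to $\cL$.

Consider a static Fourier mode with momentum $\vec p=p\nh$.
Expand $\beta_j$ and $\tau_{jk}$ in real orthonormal polarizations, and form the column
$x=(\Phi,\Psi,\beta_1/2,\beta_2/2,\tau_1/\sqrt2,\tau_2/\sqrt2)^T$.
The quadratic part of $8\pi G_N\cL$ becomes $-p^2x^\dagger[A+p^2B(\nh)]x$, where
\beq
A=\begin{pmatrix}0&1\\1&-1\end{pmatrix}\oplus(-1_2)\oplus1_2 .
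\eeq
The real symmetric matrix $B(\nh)$ is the restriction of $D$ to these six polarizations, with $\partial_0\to0$ and $\partial_j\to\nh_j$.
Define
\beq
e=(1,0,0,0,0,0)^T,\qquad x_0=A^{-1}e=(1,1,0,0,0,0)^T,\qquad M=A^{-1}B.
\eeq
The field equations are $p^2(A+p^2B)x=-4\pi G_N\rho\,e$, and therefore
\beq
u(\vec r)=\int\frac{d^3p}{(2\pi)^3}\frac{4\pi F(\vec p)}{p^2}e^{i\vec p\cdot\vec r},
\qquad F=e^T[1+p^2M(\nh)]^{-1}x_0.
\label{F}
\eeq
A change of polarization basis conjugates $M$ and leaves $e$ and $x_0$ fixed.
Scalars such as $F$ are therefore defined on the whole sphere and are even in $\nh$.
At first order $F=1+p^2\kb(\nh)$, which identifies $\kb(\nh)=-x_0^TBx_0$.

\subsubsection{The exact potential}

We impose two conditions: $M(\nh)$ has no negative eigenvalue for any $\nh$, and the algebraic multiplicity of its zero eigenvalue is independent of $\nh$.
The first excludes static vacuum waves of finite wavelength, which would call for a pole prescription in \rf{F}.
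Complex eigenvalues, crossings of nonzero eigenvalues, and Jordan blocks are all allowed.

By continuity, the nonzero eigenvalues then stay in a compact subset of the plane cut along $(-\infty,0]$.
Let $\Gamma$ be a fixed contour in the cut plane that encloses them, and let $\Pi(\nh)$ be the spectral projector of the zero eigenvalue.
With the principal square root, define
\beq
\begin{aligned}
f_l(\nh)&=e^TM^l\,\Pi\,x_0,\\
g(\nh,s)&=\oint_\Gamma\frac{dz}{2\pi i}\,\frac{\exp(-s/\sqrt z)}{\sqrt z}\;e^T(z-M)^{-1}x_0 .
\end{aligned}
\eeq
Let $\langle f\rangle_\zeta$ denote the average of $f$ over the circle $\nh\cdot\rhat=\zeta$.
The exact potential at $r>0$ is
\beq
u(\vec r)=\sum_{l=0}^5\frac1{r^{2l+1}}\,\frac{d^{2l}\langle f_l\rangle_\zeta}{d\zeta^{2l}}\bigg|_{\zeta=0}
+\int\frac{d\Omega_{\nh}}{4\pi}\,g(\nh,|\nh\cdot\vec r|).
\label{exact}
\eeq

The derivation uses the classical decomposition into plane waves \cite{john}.
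Integrals like the last term of \rf{exact} also occur in gradient elasticity \cite{po19} and in Ref.\ \cite{ab26}.
Since $M^6\Pi=0$, the spectral decomposition of \rf{F} reads
\beq
F=\sum_{l=0}^5(-p^2)^lf_l+\oint_\Gamma\frac{dz}{2\pi i}\,\frac{e^T(z-M)^{-1}x_0}{1+p^2z}.
\eeq
Because $F$ is even, the radial integral in \rf{F} extends to the whole line.
As an identity of distributions,
\beq
u=\int\frac{d\Omega_{\nh}}{2\pi}\int_{-\infty}^{\infty}\frac{dp}{2\pi}\,F\,e^{ips},
\qquad s=\nh\cdot\vec r .
\eeq
The inner integral sends $(-p^2)^l$ to $\delta^{(2l)}(s)$, and sends $1/(1+p^2z)$ to $\exp(-|s|/\sqrt z)/(2\sqrt z)$.
Using $\delta^{(2l)}(r\zeta)=r^{-2l-1}\delta^{(2l)}(\zeta)$ in the angular integral gives \rf{exact}.

The solution also determines the status of perturbation theory.
With $C_l=e^TM^lx_0$, one has for every $N$, as $r\to\infty$,
\beq
u=\sum_{l=0}^{N-1}\frac1{r^{2l+1}}\,\frac{d^{2l}\langle C_l\rangle_\zeta}{d\zeta^{2l}}\bigg|_{\zeta=0}+O(r^{-2N-1}).
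\label{asympt}
\eeq
To see this, write the last term of \rf{exact} as $\frac12\int_{-1}^1d\zeta\,\langle g(\cdot,s)\rangle_\zeta$ with $s=r|\zeta|$.
On $\Gamma$ we have ${\rm Re}\,z^{-1/2}\ge\mu$ for some $\mu>0$, so $g$ and its angular derivatives are bounded by constants times $e^{-\mu s}$.
The region $|\zeta|>1/2$ is then exponentially small.
In the remaining region, expand in $\zeta$ at fixed $s$ through order $2N-1$.
The Taylor remainder is bounded by a constant times $\zeta^{2N}e^{-\mu r|\zeta|}$, whose integral is $O(r^{-2N-1})$.
Odd powers of $\zeta$ integrate to zero.
Up to exponentially small terms, even powers give
\beq
\frac1{(2l)!}\int_{-\infty}^\infty d\zeta\,\zeta^{2l}\,\frac{\exp(-r|\zeta|/\sqrt z)}{2\sqrt z}=\frac{z^l}{r^{2l+1}}.
\eeq
The contour integral converts $z^l$ into $C_l-f_l$, which proves \rf{asympt}.

Both earlier results follow.
First, $C_0=1$ and $C_1=-\kb$.
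Let an index $r$ denote contraction with $\rhat$, and let $\perp$ denote a trace over the plane orthogonal to $\rhat$.
Then
\beq
\langle\kb\rangle_\zeta=\zeta^4\kb_{rrrr}+3\zeta^2(1-\zeta^2)\kb_{rr\perp}+\tfrac38(1-\zeta^2)^2\kb_{\perp\perp}.
\eeq
The $l=1$ term of \rf{asympt} is thus $(\frac32\kb_{\perp\perp}-6\kb_{rr\perp})/r^3$, which is the correction in \rf{first}.

Second, for isotropic coefficients the $(\Phi,\Psi)$ block decouples.
Setting $B_{11}=-k_1$, $B_{12}=-k_2$, and $B_{22}=-k_3$ gives
\beq
F=\frac{1+k_3p^2}{1-(k_1+2k_2)p^2+(k_2^2-k_1k_3)p^4},
\eeq
in agreement with Ref.\ \cite{bjso23}.
The separate Yukawa amplitudes diverge at $(k_2+k_3)/k_1=-1/4$, and that reference raises the question of their cancellation.
At this point two eigenvalues of $M$ merge.
If they merge at a positive value, \rf{exact} is continuous there, so the divergent amplitudes alone do not produce a large force.

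Equation \rf{exact} displays two quite different behaviors at short range.
If $M$ is invertible, all the $f_l$ vanish and $u$ is bounded at the origin.
Gravity is then screened, as in Lorentz-invariant quadratic gravity \cite{stelle}.
If instead the $d=6$ terms add no static poles, meaning $\det(1+p^2M)\equiv1$, then $M$ is nilpotent and
\beq
F=1+p^2\kb(\nh)+\sum_{l=2}^5(-p^2)^lC_l(\nh)
\label{nopole}
\eeq
at every momentum.
In this case the first-order term persists to arbitrarily short distances.

\subsubsection{Stable theories with large short-range forces}

Higher-derivative theories commonly contain ghosts \cite{stelle}, so it is important to check that unscreened forces can occur in a stable theory.
Following the idea of Ho\v rava \cite{horava}, we allow only spatial derivatives in the new terms, but we drop rotational symmetry.
Let $\cG_{jk}$ be the linearized Einstein tensor of the spatial metric $\delta_{jk}+h_{jk}$.
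It is gauge invariant, and in momentum space
\beq
\cG=p^2(\Psi P+\tau),\qquad P_{jk}=\delta_{jk}-\nh_j\nh_k.
\eeq
We take
\beq
8\pi G_N\cL^{(6)}=-\tfrac12W(\cG,\cG),
\label{spatial}
\eeq
where $W$ is any constant symmetric bilinear form on symmetric $3\times3$ matrices.
This is a 21-parameter subset of \rf{lag}.
For each $\nh$, choose orthonormal transverse-traceless tensors $\epsilon_\pm$ that diagonalize $W$, and set
$w_\pm=W(\epsilon_\pm,\epsilon_\pm)$ and $v_\pm=W(P,\epsilon_\pm)$.

Since \rf{spatial} contains neither $\Phi$ nor $\beta_j$, the constraints are those of General Relativity.
In vacuum they give $\Psi=\beta_j=0$, and the $\Psi$ equation fixes $\Phi$.
Only the two tensor modes remain.
By \rf{einstein} they have positive kinetic energy and frequencies
\beq
\omega_\pm^2=p^2+w_\pm(\nh)p^4.
\eeq
The theory therefore has no ghost, and its energy is positive at all momenta exactly when $w_\pm\ge0$ in every direction.

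For a static source, varying $\Phi$, $\tau_\pm$, and $\Psi$ gives
\beq
\begin{gathered}
p^2\Psi=-4\pi G_N\rho,\qquad (1+p^2w_\pm)\tau_\pm=-p^2v_\pm\Psi,\\
\Phi=\Psi-\tfrac12p^2\big[W(P,P)\Psi+v_+\tau_++v_-\tau_-\big].
\end{gathered}
\eeq
Hence
\beq
F=1+p^2\kb(\nh)+\frac12\sum_\pm\frac{p^4v_\pm^2}{1+p^2w_\pm},
\qquad \kb(\nh)=-\tfrac12W(P,P).
\label{Fspatial}
\eeq

Every value of $\keff_{jklm}$ occurs in a stable theory of this kind.
Define $Y=\frac12(\tr\cG)1-\cG$, which equals $\nh\nh^T$ when $\cG=P$, and choose
\beq
W(\cG,\cG)=-2\keff_{jklm}Y_{jk}Y_{lm}+a\big[\cG_{jk}\cG_{jk}-\tfrac12(\tr\cG)^2\big].
\label{complete}
\eeq
The term proportional to $a$ contributes neither to $W(P,P)$ nor to $v_\pm$, and it adds $a$ to $w_\pm$.
The first term gives the prescribed $\kb(\nh)$.
If $|\kb|$ is the Euclidean norm of the tensor $\keff_{jklm}$, then $w_\pm\ge a-2|\kb|$ and $v_+^2+v_-^2\le4|\kb|^2$.
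For $a>2|\kb|$ the theory is stable, and
\beq
0\le F-1-p^2\kb(\nh)\le\frac{2|\kb|^2}{a-2|\kb|}\,p^2
\label{uniform}
\eeq
at all momenta.
For $a\gg|\kb|$ the first-order response is thus accurate even where it greatly exceeds the Newtonian one.
Smallness relative to Newton's force is not a necessary condition for its use.

\subsubsection{Theories with unmodified gravitational waves}

Within \rf{spatial}, gravitational waves propagate exactly as in General Relativity if and only if
\beq
W(\cG,\cG)=(\tr\cG)\,\big(K_{jk}\cG_{jk}-\tfrac12k_0\tr\cG\big)
\label{family}
\eeq
for some traceless symmetric $K$ and some constant $k_0$.
Clearly \rf{family} gives $w_\pm=0$.
Conversely, suppose $w_\pm$ vanish for all $\nh$.
In any orthonormal frame the traceless diagonal matrices form a plane.
This plane contains ${\rm diag}(1,-1,0)$, ${\rm diag}(0,1,-1)$, and ${\rm diag}(1,0,-1)$, each of which is transverse to one axis.
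A quadratic form on a plane that vanishes on three distinct lines is zero.
Every symmetric matrix is diagonal in some frame, so $W(\cG,\cG)$ vanishes whenever $\tr\cG=0$.
It is therefore divisible by $\tr\cG$, which is \rf{family}.

For this family $-\frac12W(P,P)=k_0+\nh K\nh$, so $K$ and $k_0$ are the quantities in \rf{split}.
Also $v_\pm=K_{jk}(\epsilon_\pm)_{jk}$, which gives
$v_+^2+v_-^2=\tr(PKPK)-\frac12(\tr PK)^2$.
The series in the coefficients ends at second order:
\beq
\begin{aligned}
F&=1+p^2(k_0+\nh K\nh)+p^4C_2(\nh),\\
C_2&=\tfrac12\tr K^2-\nh K^2\nh+\tfrac14(\nh K\nh)^2 .
\end{aligned}
\label{Ffamily}
\eeq
This differs from $(1+\frac12K_{jk}p_jp_k)^2$ by $p^2$ times a polynomial in $\vec p$, which produces only contact terms.
For $r>0$ we therefore have $u=(1-\frac12K_{jk}\partial_j\partial_k)^2\,r^{-1}$, or
\beq
u=\frac1r-\frac{3\,\rhat K\rhat}{r^3}
+\frac{105(\rhat K\rhat)^2-60\,\rhat K^2\rhat+6\tr K^2}{4r^5}.
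\label{ufamily}
\eeq
For $K\neq0$ the ratio of this force to Newton's is unbounded as $r\to0$, although the vacuum spectrum is that of General Relativity.
The contact terms matter inside a nucleus, and we retain them below by working with \rf{Ffamily}.

\subsection*{Laboratory experiments}

\subsubsection{Energy shift of a deformed nucleus}

We now assume that \rf{lag} holds down to nuclear distances, with coefficients that are constant in the Sun-centered frame.
As is usual in single-sector analyses, the renormalized coefficients for Lorentz violation in other sectors are set to zero.
Nucleons are treated as nonrelativistic, and terms suppressed by the velocity of the laboratory are dropped.

Let $S(\vec p)$ be the expectation value of $|\rho(\vec p)|^2$ in a nuclear state.
Single-nucleon terms shift all spin sublevels equally and can be omitted.
To first order in $G_N$, and to all orders in the coefficients, the gravitational energy is
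\beq
\delta E=-2\pi G_N\int\frac{d^3p}{(2\pi)^3}\,\frac{F(\vec p)}{p^2}\,S(\vec p).
\label{energy}
\eeq
The nucleus $^{21}$Ne has spin $I=3/2$.
Since $F$ is even, the Wigner-Eckart theorem allows only its degree-two harmonic to split the sublevels.
For the state with $I_z=3/2$, define
\beq
J_s=\int\frac{d^3p}{(2\pi)^3}\,p^s\,P_2(\nh\cdot\hat z)\,S(\vec p),
\qquad \Lambda=-2\pi G_NJ_0,
\eeq
where $P_2$ is the Legendre polynomial.
In this state $S$ is axially symmetric, and the azimuthal average of $\nh K\nh$ is $K_{zz}P_2$.
Write the degree-two part of $C_l$ as $\nh\,C_l^{(2)}\nh$, with $C_l^{(2)}$ a traceless matrix.
For a theory with no new static poles, \rf{nopole} and \rf{energy} then give the spin Hamiltonian
\beq
\delta H=\tfrac23\Lambda\,T_{jk}I_jI_k,\qquad
T=K+\sum_{l=2}^5(-1)^l\frac{J_{2l-2}}{J_0}\,C_l^{(2)}.
\label{spinH}
\eeq
The factor $2/3$ makes the shift of the $I_z=3/2$ state equal to $\Lambda T_{zz}$.

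For the family \rf{family}, set $q=K^2-\frac13(\tr K^2)1$.
The polynomial
$(pKp)^2-\frac47p^2\,pK^2p+\frac2{35}p^4\tr K^2$
is harmonic, so the degree-two part of $(\nh K\nh)^2$ is $\frac47\nh q\nh$.
Equation \rf{Ffamily} then yields $C_2^{(2)}=-\frac67q$, and
\beq
T=K-\frac q{\ell^2},\qquad \ell^2\equiv\frac{7J_0}{6J_2}.
\label{T}
\eeq

\subsubsection{Matrix elements for $^{21}$Ne}

The numbers $J_0$ and $J_2$ require a nuclear model, and the values in this subsection are estimates.
The ground state of $^{21}$Ne is the head of a prolate rotational band.
In the rotor model, any rank-two expectation value in the $I_z=I$ state equals its intrinsic value times $I(2I-1)/[(I+1)(2I+3)]=1/5$ \cite{bm}.
The measured quadrupole moment is $10.3\,{\rm fm}^2$ \cite{stone}, so the intrinsic moment is $51.5\,{\rm fm}^2$.
The rms charge radius is $2.97\,$fm \cite{angeli}.

We give protons and neutrons the same Gaussian intrinsic density, with variances $\sigma_\parallel^2$ and $\sigma_\perp^2$.
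The data require $20(\sigma_\parallel^2-\sigma_\perp^2)=51.5\,{\rm fm}^2$ and $\sigma_\parallel^2+2\sigma_\perp^2=8.82\,{\rm fm}^2$.
Thus $\sigma_\parallel^2=4.66\,{\rm fm}^2$ and $\sigma_\perp^2=2.08\,{\rm fm}^2$.
In the mean-field approximation the intrinsic structure factor is
$(21m_N)^2\exp(-\sigma_\parallel^2p_z^2-\sigma_\perp^2p_\perp^2)$, where $m_N$ is the mass per nucleon.
Introduce
\beq
n_2=\frac{21^2}{8\pi^{3/2}\sigma_\perp^2\sigma_\parallel}=2.20\,{\rm fm}^{-3},
\qquad
\nu=\frac{1-\xi^2}{\xi^3}({\rm artanh}\,\xi-\xi)=0.234,
\eeq
where $\xi^2=1-\sigma_\perp^2/\sigma_\parallel^2$ and $\nu$ is the depolarization factor of the spheroid.
The Gaussian integrals give
\beq
\begin{aligned}
J_0&=\frac{m_N^2n_2}{10}\,(3\nu-1)=-0.066\,m_N^2\,{\rm fm}^{-3},\\
J_2&=\frac{m_N^2n_2}{10}\,\big(\sigma_\parallel^{-2}-\sigma_\perp^{-2}\big)=-0.059\,m_N^2\,{\rm fm}^{-5}.
\end{aligned}
\label{Js}
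\eeq
It follows that $\Lambda\simeq7.6\times10^{-20}\,{\rm J/m}^2$ and $\ell^2\simeq1.3\,{\rm fm}^2$.

A shell-model calculation checks that exchange terms do not cancel these values.
Describe the $^{20}$Ne core by four point nucleons in each of the oscillator orbitals $(000)$, $(100)$, $(010)$, $(001)$, and $(002)$, with oscillator length $b=1.8\,$fm.
With $y=b^2p^2/2$ and $t=b^2p_z^2/2$, the direct and exchange sums are
\beq
\frac{S}{m_N^2}=e^{-y}\Big[16\big(5-y-2t+\tfrac12t^2\big)^2
-4\big(5+y^2+2t^2+yt^2-2t^3+\tfrac14t^4\big)\Big].
\eeq
The angular average of $P_2\cos^{2i}\theta$ is $2i/[(2i+1)(2i+3)]$.
In units of $m_N^2(2\pi)^{-3/2}b^{-3}$, the two terms contribute $-15.2$ and $-4.2$ to $5J_0$, and $-15$ and $-20.25$ to $5b^2J_2/2$.
Exchange therefore reinforces the direct term.
The totals are $J_0=-0.042\,m_N^2\,{\rm fm}^{-3}$ and $J_2=-0.047\,m_N^2\,{\rm fm}^{-5}$.
They are somewhat smaller than \rf{Js}, as expected for a configuration that has only half the observed quadrupole moment.

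To allow for model error, we halve $\Lambda$ and multiply $\ell^2$ by ten, since $J_2$ is the more sensitive to short-range correlations.
The limits below use only
\beq
|\Lambda|\ge3.8\times10^{-20}\,{\rm J/m}^2,\qquad |\ell^2|\le13\,{\rm fm}^2.
\label{inputs}
\eeq

\subsubsection{Comagnetometer limits}

Smiciklas {\it et al.}\ searched for a Hamiltonian of the form \rf{spinH} with a rotating $^{21}$Ne-Rb-K comagnetometer \cite{smiciklas}.
They expressed their results through neutron coefficients $c_{JK}$.
In units of $10^{-29}$, the symmetric components are
\beq
\begin{aligned}
2c_{YZ}&=4.8\pm4.4,&\qquad 2c_{XZ}&=-2.8\pm3.4,\\
2c_{XY}&=-1.2\pm1.4,& c_{XX}-c_{YY}&=1.4\pm1.7.
\end{aligned}
\label{data}
\eeq
Their conversion used $\delta H=-c_{jk}p_jp_k/m_N$ and
$\langle2p_z^2-p_x^2-p_y^2\rangle=-\frac45m_N\times5\,$MeV.
For traceless $c_{jk}$ this amounts to $\delta H=\frac23E_0c_{jk}I_jI_k$ with $E_0=2\,$MeV.
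Undoing the conversion removes their nuclear model and gives
\beq
T_{JK}=\frac{E_0}{\Lambda}\,c_{JK},\qquad \frac{E_0}{|\Lambda|}<8.5\times10^6\,{\rm m}^2.
\label{convert}
\eeq

The fifth component has no sidereal signal and was not reported.
A weaker bound on it can be inferred from the published calibration.
The north-south signal measures $2c_{jk}$ contracted with the local north and vertical unit vectors.
Its time average is $\frac32c_{ZZ}\sin2\chi$, where $\chi=49.6^\circ$ is the colatitude.
The same channel contains the gyroscopic signal of the Earth's rotation, equivalent to $2.63\,$pT, and matching that signal required a 10\% correction to the magnetic calibration \cite{smiciklas}.
An additional constant signal is therefore below $6\,$pT, even if we allow it to reverse the sign of the total.
The published scale factor is $7.1\times10^{-29}$ per fT, so $|c_{ZZ}|<2.9\times10^{-25}$.
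Together with \rf{data} and \rf{convert}, this bounds the norm $\|T\|=(\tr T^2)^{1/2}$:
\beq
\|T\|<T_{\max}=3.1\times10^{-18}\,{\rm m}^2.
\label{Tmax}
\eeq
We have used the linear response of the instrument.
Splittings large enough to invalidate it would lock the spins to a celestial axis, and we take them to be excluded by its normal operation.

For any theory with no new static poles, these results bound $K$ unless it cancels against the remaining terms of $T$ in \rf{spinH}.
Such a cancellation would require the fundamental coefficients to be tuned to ratios of $^{21}$Ne matrix elements.
Barring it, \rf{spherical} gives the third column of Table \ref{limits}.

For the family \rf{family} the cancellation can be controlled exactly.
A traceless $3\times3$ matrix obeys $\tr K^4=\frac12(\tr K^2)^2$, so $\|q\|=\|K\|^2/\sqrt6$.
With $L=\sqrt6\,|\ell^2|$, the triangle inequality applied to \rf{T} gives
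\beq
\|K\|\;\Big|1-\frac{\|K\|}L\Big|\le T_{\max}.
\label{triangle}
\eeq
Solving this quadratic inequality yields $\|K\|\le L+\sqrt{LT_{\max}}$.
Equations \rf{inputs} and \rf{Tmax} then imply $\|K\|<1.0\times10^{-23}\,{\rm m}^2$, or
\beq
\Big(\sum_{m=-2}^2\big|k^{N(6)}_{2m}\big|^2\Big)^{1/2}=\sqrt{\frac{24\pi}5}\;\|K\|<4\times10^{-23}\,{\rm m}^2.
\label{main}
\eeq
This bounds all five coefficients simultaneously.
It is stronger than the first-order limits because the quadratic term dominates inside the nucleus.
It is also insensitive to the inputs, since it varies essentially as the square root of the experimental bound divided by $|J_2|$.

\begin{table}
\caption{The five quadrupolar Newton coefficients, in ${\rm m}^2$.
The last two columns are upper limits on absolute values and use the nuclear inputs \rf{inputs}.
The third column assumes no cancellation in \rf{spinH}.
Its $m\ne0$ entries use the magnitude of the mean in \rf{data} plus two standard deviations.}
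\label{limits}
\begin{tabular}{llll}
\hline\noalign{\smallskip}
Coefficient & Force experiments \cite{shao16,km17} & No new static poles & Family \rf{family}\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$k^{N(6)}_{20}$ & $(3\pm23)\times10^{-8}$ & $1.2\times10^{-17}$ & $4\times10^{-23}$\\
${\rm Re}\,k^{N(6)}_{21}$ & $(-4\pm4)\times10^{-8}$ & $1.6\times10^{-21}$ & $4\times10^{-23}$\\
${\rm Im}\,k^{N(6)}_{21}$ & $(-2\pm4)\times10^{-8}$ & $2.3\times10^{-21}$ & $4\times10^{-23}$\\
${\rm Re}\,k^{N(6)}_{22}$ & $(0\pm9)\times10^{-8}$ & $8\times10^{-22}$ & $4\times10^{-23}$\\
${\rm Im}\,k^{N(6)}_{22}$ & $(1\pm4)\times10^{-8}$ & $7\times10^{-22}$ & $4\times10^{-23}$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

A strong limit survives if gravitational waves are given isotropic dispersion.
Add to \rf{family} the term proportional to $a\ge0$ in \rf{complete}.
By \rf{Fspatial}, the only change is that the factor $p^2$ in $J_2$ becomes $p^2/(1+ap^2)$.
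Equation \rf{triangle} still holds with a new $L$, which approaches $7a/\sqrt6$ for $a\gg1\,{\rm fm}^2$.
If $\|K\|\le L/2$ it gives $\|K\|\le2T_{\max}$, and otherwise it gives $\big|\|K\|-L\big|\le2T_{\max}$.
For every $a$, therefore, $\|K\|$ lies within $7\times10^{-18}\,{\rm m}^2$ of zero or of the single tuned value $L$.

\section{Frontiers}

\subsection{Screened theories}

The limits in Table \ref{limits} do not cover the whole 189-dimensional coefficient space.
If $M$ is invertible and its ranges greatly exceed the nuclear size, then $F$ is small at nuclear momenta and the signal disappears.
The limits also fail if new physics replaces \rf{lag} somewhere between laboratory and nuclear distances.
In these cases direct force measurements remain the best probe of $K$.

The two kinds of test together say more than either alone.
Suppose a striped pendulum found a nonzero $k^{N(6)}_{2m}$ near $10^{-9}\,{\rm m}^2$.
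Barring tuned cancellations, the neon data would then require new poles in the gravitational propagator, or other new physics, at a range larger than a nucleus.

\subsection{Higher spins and nonlinear gravity}

The nine coefficients in $k_4$ have no first-order matrix element in a spin-$3/2$ state.
Equation \rf{energy} applies equally to nuclei with $I\ge2$, such as $^{173}$Yb, where these coefficients produce signals up to the fourth sidereal harmonic.
The theories \rf{complete} show that such signals can be unscreened.
Better nuclear calculations of $J_0$ and $J_2$ would also reduce the allowances made in \rf{inputs}.

Finally, our stability statements concern the quadratic action.
Fixed backgrounds in nonlinear gravity face additional consistency conditions \cite{k04}.
Whether \rf{spatial} has a stable nonlinear completion remains open.

\begin{thebibliography}{99}
\bibitem{k04} V.A. Kosteleck\'y, Phys. Rev. D {\bf 69}, 105009 (2004).
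\bibitem{km16} V.A. Kosteleck\'y and M. Mewes, Phys. Lett. B {\bf 757}, 510 (2016).
\bibitem{bkx15} Q.G. Bailey, V.A. Kosteleck\'y, and R. Xu, Phys. Rev. D {\bf 91}, 022006 (2015).
\bibitem{km17} V.A. Kosteleck\'y and M. Mewes, Phys. Lett. B {\bf 766}, 137 (2017), arXiv:1611.10313.
\bibitem{shao16} C.-G. Shao {\it et al.}, Phys. Rev. Lett. {\bf 117}, 071102 (2016).
\bibitem{wang26} P.-P. Wang, R. Luo, W. Huang, T. Jin, and C.-G. Shao, arXiv:2610.06982.
\bibitem{bailey23} Q.G. Bailey, {\it Testing Gravity in the Laboratory}, arXiv:2305.06325.
\bibitem{bjso23} Q.G. Bailey, J.L. James, J.R. Slone, and K. O'Neal-Ault, Class. Quantum Grav. {\bf 40}, 045006 (2023), arXiv:2210.00605.
\bibitem{ab26} A.A. Ara\'ujo Filho and P.H.M. Barros, arXiv:2612.24369.
\bibitem{hughes} V.W. Hughes, H.G. Robinson, and V. Beltran-Lopez, Phys. Rev. Lett. {\bf 4}, 342 (1960).
\bibitem{drever} R.W.P. Drever, Philos. Mag. {\bf 6}, 683 (1961).
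\bibitem{smiciklas} M. Smiciklas, J.M. Brown, L.W. Cheuk, S.J. Smullin, and M.V. Romalis, Phys. Rev. Lett. {\bf 107}, 171604 (2011), arXiv:1106.0738.
\bibitem{nordtvedt} K. Nordtvedt, Astrophys. J. {\bf 320}, 871 (1987).
\bibitem{fr17} V.V. Flambaum and M.V. Romalis, Phys. Rev. Lett. {\bf 118}, 142501 (2017), arXiv:1610.08188.
\bibitem{fh05} \'E.\'E. Flanagan and S.A. Hughes, New J. Phys. {\bf 7}, 204 (2005).
\bibitem{john} F. John, {\it Plane Waves and Spherical Means Applied to Partial Differential Equations} (Interscience, New York, 1955).
\bibitem{po19} G. Po, N.C. Admal, and M. Lazar, Mater. Theory {\bf 3}, 3 (2019).
\bibitem{stelle} K.S. Stelle, Gen. Relativ. Gravit. {\bf 9}, 353 (1978).
\bibitem{horava} P. Ho\v rava, Phys. Rev. D {\bf 79}, 084008 (2009).
\bibitem{bm} A. Bohr and B.R. Mottelson, {\it Nuclear Structure}, Vol. II (Benjamin, Reading, 1975).
\bibitem{stone} N.J. Stone, At. Data Nucl. Data Tables {\bf 90}, 75 (2005).
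\bibitem{angeli} I. Angeli and K.P. Marinova, At. Data Nucl. Data Tables {\bf 99}, 69 (2013).
\end{thebibliography}

\end{document}
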